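\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{result}{Result}
\newcommand{\unit}{\times10^{-4}\,\mathrm{fm}^3}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\bb}{\mathbf b}
\newcommand{\bg}{\mathbf g}
\newcommand{\bq}{\mathbf q}
\DeclareMathOperator{\re}{Re}
\begin{document}
\title{Primakoff scattering without a model of the strong amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Assuming that the amplitude has its eikonal Coulomb form outside a given radius, it is shown that event weights can replace the $Q^2$ cut of a Primakoff experiment. They remove the strong background and its interference with the Coulomb amplitude exactly for neutral particles, and to any prescribed accuracy for charged ones. This holds for every strong amplitude and phase, to all orders in $Z\alpha$, and at finite resolution. Explicit weights and error bounds are given for the pion polarisability.
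\end{abstract}

\section{Introduction: Significance of the strong background}

Chiral perturbation theory predicts $\alpha_\pi-\beta_\pi=(5.7\pm1.0)\unit$ for the charged pion \cite{GIS}. The most direct test is the reaction $\pi^-A\to\pi^-\gamma A$ in the Coulomb field of a nucleus. The strong interaction leads to the same final state, and the two amplitudes interfere.

Walcher \cite{Walcher} proposed this interference as the reason for the disagreement between the Serpukhov value \cite{Antipov} and a preliminary COMPASS value. Using Locher's model with an adjusted relative phase, he concluded that a lead target requires $Q^2<0.001\,$GeV$^2$. F\"aldt and Tengblad \cite{FT} reached the same limit in a Glauber calculation for a uniform nucleus. COMPASS later used nickel and $Q^2<0.0015\,$GeV$^2$, and found $\alpha_\pi=-\beta_\pi=(2.0\pm0.6\pm0.7)\unit$ \cite{COMPASS}. The systematic error includes an estimated $0.2\unit$ for the strong background and its interference. For $\pi^0$ and $\eta$ photoproduction, too, the separation rests on calculated shapes of the strong terms \cite{Gevorkyan,PrimEx}. A recent review is ref.~\cite{Moinester}.

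All these treatments need a model or an estimate of the amplitude inside the nucleus. In this article that amplitude is left arbitrary, and three results are proved.
\begin{enumerate}
\item For neutral particles the Primakoff strength is given exactly by two Bessel moments of the measured distribution.
\item For charged particles it can be obtained from $N$ events with a relative error $O(N^{-1/2+\delta})$, for every $\delta>0$. At finite resolution a cut leaves an error that does not decrease at all.
\item At high energy explicit weights exist. With three terms, the largest possible interference in the COMPASS kinematics is about seventy times smaller than under the cut, while about 40\% of the signal is kept. The price is a larger statistical error.
\end{enumerate}

Several ingredients are old. The Coulomb amplitude is that of refs.~\cite{Faldt72,FT}. The use of the bounded support of an autocorrelation comes from holography \cite{GF}. Bessel transforms of $\sqrt{d\sigma/dt}$ serve to image nuclei \cite{KM}, whereas we transform the cross section itself. The first result is a relative of the Chew--Low extrapolation \cite{CL}, and the third uses Richardson's elimination of powers \cite{Richardson}. To our knowledge the three results themselves are new.

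\section{Primakoff scattering, revisited}

We fix the mass of the produced system and with it the longitudinal momentum transfer $\Delta>0$. The transverse momentum transfer is $\bq$, so that $Q^2=q^2+\Delta^2$. The expected number of events is
\[
dN=\|M(\bq)\|^2d^2q,\qquad
M(\bq)=\frac1{2\pi}\int d^2b\,e^{-i\bq\cdot\bb}\,\Gamma(\bb).
\]
The profile $\Gamma$ is square integrable. Its components label everything that is summed over, such as polarisations, decay angles within a bin and nuclear final states. Incoherent production is therefore included.

The dynamical assumption is that beyond a radius $R$ only the Coulomb amplitude of ref.~\cite{FT} remains:
\begin{equation}\label{eq:range}
\Gamma(\bb)=C(\bb)\equiv(\bg\cdot\hat\bb)\,c(b)\quad\text{for }b>R,\qquad
c(b)=\Delta K_1(\Delta b)\,b^{i\nu}.
\end{equation}
Here $\nu=\pm2Z\alpha$ for a fast projectile of unit charge, and $\nu=0$ if the projectile and its products are neutral. For $b<R$ nothing is assumed. Strong production, absorption and the nuclear charge distribution may have any size, phase and spin structure.

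The quantity to be measured is the Primakoff strength
\[
S=\pi\left(\|g_x\|^2+\|g_y\|^2\right).
\]
It equals the real-photon cross section times a known factor. For $\nu=0$ and a point nucleus, $dN/dq^2=Sq^2/2Q^4$. By Parseval's theorem the total yield is
\begin{equation}\label{eq:N}
N=N_{\rm in}+N_{\rm out},\qquad
N_{\rm in}=\int_{b<R}\|\Gamma\|^2d^2b,\qquad
N_{\rm out}=S\int_R^\infty|c|^2b\,db .
\end{equation}

The detector records $\bq'=\bq+\boldsymbol\xi$, where $\boldsymbol\xi$ is independent of $\bq$ and isotropic. We assume that $\chi(\rho)=\langle J_0(\xi\rho)\rangle$ is known and has no zeros. A Gaussian resolution $\sigma$ per component gives $\chi=e^{-\sigma^2\rho^2/2}$.

With such a Gaussian resolution, tightening a cut $q'<q_c$ cannot remove the background. Let $p(q)$ be the probability that an event passes. Then
\[
e^{-q^2/2\sigma^2}p(0)\le p(q)\le p(0).
\]
The left inequality holds because the angular integral of the Gaussian gives a factor $I_0(qq'/\sigma^2)\ge1$. The right one holds because a disc captures most of a Gaussian when centred on it. Now take an inner profile orthogonal to $g_x$ and $g_y$, with amplitude $M_{\rm in}$. The ratio of accepted background to accepted signal is at least $N_{\rm out}^{-1}\int e^{-q^2/2\sigma^2}\|M_{\rm in}\|^2d^2q$, however small $q_c$ is.

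We therefore keep all events and weight them. For a real measure $\mu$ on a bounded part of $\rho\ge2R$, define
\begin{equation}\label{eq:w}
w(q')=\int\frac{J_0(q'\rho)}{\chi(\rho)}\,d\mu(\rho),\qquad
W=\sum_{\rm events}w(q').
\end{equation}
Since $\langle J_0(|\bq+\boldsymbol\xi|\rho)\rangle=J_0(q\rho)\chi(\rho)$, Poisson statistics gives
\begin{equation}\label{eq:mean}
\langle W\rangle=\int A\,d\mu,\qquad
\operatorname{Var}W\le N\sup|w|^2,\qquad
A(\rho)\equiv\int J_0(q\rho)\,dN .
\end{equation}

Everything that follows rests on the identity
\begin{equation}\label{eq:master}
A(\rho)=S\,y(\rho)+2\re\int_0^R\left[f(b)-S\,c^*(b)\right]k(b,\rho)\,b\,db,
\qquad\rho\ge2R .
\end{equation}
The unknown profile enters only through $f(b)=\int d\varphi\,\Gamma(\bb)^\dagger\,\bg\cdot\hat\bb$. The other functions are known:
\begin{align}
y(\rho)&=\int_0^\infty J_0(q\rho)\,|m(q)|^2q\,dq,&
m(q)&=\int_0^\infty J_1(qb)\,c(b)\,b\,db,\label{eq:y}\\
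k(b,\rho)&=\int_0^{2\pi}\frac{d\varphi}{2\pi}\,(b+\rho\cos\varphi)\frac{c(r)}r,&
r^2&=b^2+\rho^2+2b\rho\cos\varphi .\label{eq:k}
\end{align}

To prove it, note that $A(\rho)$ is the autocorrelation $\int d^2b\,\Gamma(\bb)^\dagger\Gamma(\bb+\boldsymbol\rho)$ averaged over the direction of $\boldsymbol\rho$. Extend $C$ to all $\bb$ and write $\Gamma=C+(\Gamma-C)$. Both parts are integrable, and the second vanishes outside the disc $b\le R$. Its autocorrelation is zero for $\rho\ge2R$, because the disc and its translate do not overlap. The autocorrelation of $C$ gives $Sy$. Finally, the average of $C(\bb+\boldsymbol\rho)$ is $(\bg\cdot\hat\bb)\,k(b,\rho)$, which gives the cross terms.

The purely strong term is thus absent for every weight (\ref{eq:w}). To bound the interference, put
\[
k_\mu(b)=\int k\,d\mu,\qquad
\Lambda_\mu=\int y\,d\mu-2\re\int_0^Rc^*k_\mu\,b\,db .
\]
The Cauchy--Schwarz inequality gives $\int_0^R|f|^2b\,db\le SN_{\rm in}$, and hence
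\begin{equation}\label{eq:bound}
\left|\langle W\rangle-S\Lambda_\mu\right|\le\cB_\mu\sqrt{SN_{\rm in}},\qquad
\cB_\mu=2\left(\int_0^R|k_\mu|^2b\,db\right)^{1/2}.
\end{equation}
Equality holds for an inner profile that is a real multiple of $(\bg\cdot\hat\bb)k_\mu(b)$, so $\cB_\mu$ is the exact worst case. The numbers $\Lambda_\mu$ and $\cB_\mu$ involve no hadronic input apart from $R$, and $N_{\rm in}$ is at most the observed yield $N$.

\section{Coulomb--strong interference, revisited}

We begin with neutral particles, as in $\gamma A\to\pi^0A$, $\eta A$ or $\pi^0\pi^0A$. The usual description contains a coherent strong amplitude, its phase and an incoherent term \cite{Gevorkyan,PrimEx}. Under assumption (\ref{eq:range}) all three can be eliminated.

\begin{result}
Let $\nu=0$ and $h(x)=xK_1(x)/K_0(x)$. For every profile obeying (\ref{eq:range}) and any $\rho_2>\rho_1\ge2R$,
\begin{equation}\label{eq:neutral}
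S=\frac{2}{h(\Delta\rho_2)-h(\Delta\rho_1)}
\left[\frac{A(\rho_1)}{K_0(\Delta\rho_1)}-\frac{A(\rho_2)}{K_0(\Delta\rho_2)}\right].
\end{equation}
The corresponding weight is bounded. It determines $S$ without bias and with variance $O(N)$.
\end{result}

\begin{proof}
Here $C=-\bg\cdot\nabla K_0(\Delta b)$. By Graf's addition theorem the angular average of $K_0(\Delta|\bb+\boldsymbol\rho|)$ is $I_0(\Delta b)K_0(\Delta\rho)$ for $b<\rho$. The kernel therefore factorises:
\[
k(b,\rho)=-\Delta I_1(\Delta b)\,K_0(\Delta\rho).
\]
Moreover $m=q/(q^2+\Delta^2)$, so $y=K_0(\Delta\rho)-\frac12\Delta\rho\,K_1(\Delta\rho)$. Equation (\ref{eq:master}) becomes
\[
A(\rho)/K_0(\Delta\rho)=\text{const}-\tfrac12S\,h(\Delta\rho),
\]
and only the constant depends on the inner profile. Subtracting two values gives (\ref{eq:neutral}). The denominator is positive because $h'=x(K_1^2-K_0^2)/K_0^2>0$.
\end{proof}

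For a charged pion the Coulomb phase $b^{i\nu}$ destroys the factorisation. This is the phase which, in the model of ref.~\cite{Walcher}, turns the interference from destructive in light nuclei to constructive in lead. It also provides the remedy. When $\rho^2$ is continued once around the origin, the interference acquires factors $e^{\pm\pi\nu}$, and the pure Coulomb term does not.

\begin{result}
Fix $R$, $\Delta>0$, $\nu\neq0$, the resolution $\chi$ and $\delta>0$. There is a constant $C_\delta$ such that for each $0<\varepsilon<1$ a weight (\ref{eq:w}) exists with
\begin{equation}\label{eq:charged}
\left|\langle W\rangle-S\right|\le\varepsilon N,\qquad
\sup|w|\le C_\delta\,\varepsilon^{-2\delta},
\end{equation}
simultaneously for all profiles obeying (\ref{eq:range}). With $\varepsilon=N^{-1/2}$ and $S/N$ fixed, the relative root mean square error of $W$ is $O(N^{-1/2+\delta})$.
\end{result}

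The exponent cannot be lowered below $-1/2$, which is the limit of a counting experiment without any background.

\begin{proof}
We use the variable $\tau=\ln\rho$ and the shift $(\cM F)(\tau)=F(\tau+i\pi)$. Define
\[
\cP=\left(\cM+\cM^{-1}-2\cosh\pi\nu\right)^2
=\cM^{-2}(\cM-e^{\pi\nu})^2(\cM-e^{-\pi\nu})^2
=\sum_{j=-2}^2p_j\cM^j .
\]
The coefficients are real and $p_{-j}=p_j$.

\emph{Step 1: $\cP$ annihilates the interference.}
For $b\le R$, the formula
\[
\ln r=\tau+\tfrac12\ln\left(1+be^{i\varphi-\tau}\right)+\tfrac12\ln\left(1+be^{-i\varphi-\tau}\right),
\]
with principal logarithms, continues the integrand of (\ref{eq:k}) to the half plane $\re\tau>\ln R$. The series of $K_1$ gives
\[
c(r)/r=r^{i\nu-2}\left[E_1(r^2)+E_2(r^2)\ln r\right]
\]
with real entire functions $E_1$ and $E_2$. The substitution $\tau\to\tau+i\pi$, $\varphi\to\varphi+\pi$ leaves $\rho\cos\varphi$ and $r^2$ unchanged and adds $i\pi$ to $\ln r$. Hence $(\cM-e^{-\pi\nu})^2k=0$. The continuation of $k^*$ from the real axis obeys the same equation with $\nu\to-\nu$.

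By (\ref{eq:master}), the function $X=A-Sy$ therefore continues to the half plane and satisfies $\cP X=0$. On any compact subset $k$ is bounded uniformly in $b\le R$, so there
\begin{equation}\label{eq:X}
|X|\le\text{const}\,\bigl(S+\sqrt{SN_{\rm in}}\bigr)\le\text{const}\;N .
\end{equation}
The last step uses (\ref{eq:N}), and the constants do not depend on $\Gamma$.

\emph{Step 2: $y$ is entire in $\tau$, and $\cP y\not\equiv0$.}
Put $a=i\nu/2$. Formula 6.576.3 of ref.~\cite{GR} gives
\[
m(q)=2^{2a}\Delta^{-2-2a}\,\Gamma(1+a)\Gamma(2+a)\;q\;{}_2F_1(1+a,2+a;2;-q^2/\Delta^2),
\]
where $\Gamma$ is here Euler's function. The first two parameters differ by one. For $q>\Delta$ it follows that $m=q^{-1-i\nu}(u_1+u_2\ln q)$, where $u_1$ and $u_2$ are convergent power series in $\Delta^2/q^2$ (ref.~\cite{DLMF}, 15.8.8). The factor $q^{-i\nu}$ drops out of the modulus:
\[
|m|^2=\sum_{n\ge0}\sum_{j=0}^2\alpha_{nj}\,q^{-2-2n}\ln^jq,\qquad
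\alpha_{nj}=O\bigl((3\Delta/2)^{2n}\bigr).
\]

Split the integral for $y$ at $q_1=2\Delta$. The lower part is an entire function of $\rho^2$. The upper part is $\sum\alpha_{nj}(-\partial_s)^jG(s)|_{s=2n}$, where
\[
G(s)=\int_{q_1}^\infty\frac{J_0(q\rho)}{q^{1+s}}\,dq
=\frac{\rho^s\,\Gamma(-s/2)}{2^{1+s}\,\Gamma(1+s/2)}
-\sum_{l\ge0}\frac{(-\rho^2/4)^l\,q_1^{2l-s}}{l!^2\,(2l-s)} .
\]
This formula follows from the Mellin transform of $J_0$ for $-\frac12<\re s<0$ and extends to $\re s>-\frac12$ by continuation.

Take the derivatives as Cauchy integrals over $|s-2n|=\frac14$. On these circles the first term of $G$ decreases factorially with $n$, and the second is $O(q_1^{-2n})$, uniformly for complex $\tau$ in compact sets. The sum over $n$ therefore converges to an entire function of $\tau$.

Each Cauchy integral is $e^{2n\tau}$ times a polynomial in $\tau$ of degree at most three, plus an entire function of $e^{2\tau}$. Thus $(\cM-1)^4y=0$. For $\nu\ne0$ the polynomials $(z-1)^4$ and $(z-e^{\pi\nu})^2(z-e^{-\pi\nu})^2$ are coprime. So $\cP y\equiv0$ would imply $y\equiv0$, which is false.

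\emph{Step 3: $\cP$ can be imitated on the real axis.}
Choose $T>2\pi$ with $4\pi^2/(T^2-4\pi^2)<2\delta$. By Step 2 there is a real $\tau_0\ge T+\ln2R$ with $y_0=(\cP y)(\tau_0)\neq0$. For $\lambda\ge1$ define
\[
d\mu_\lambda=\sqrt{\lambda/\pi}\,\sum_jp_j\,e^{-\lambda(\tau-\tau_0-i\pi j)^2}d\tau,
\qquad|\tau-\tau_0|\le T .
\]
This measure is real, lives on a fixed interval in $\rho\ge2R$, and has total variation $O(e^{4\pi^2\lambda})$.

Let $F$ be analytic on the rectangle $|\re\tau-\tau_0|\le T$, $|\operatorname{Im}\tau|\le2\pi$. In the $j$-th term of $\int F\,d\mu_\lambda$ move the path to $\operatorname{Im}\tau=\pi j$. On the vertical pieces the Gaussian has modulus at most $e^{-\lambda(T^2-4\pi^2)}$. With $\varepsilon_\lambda=\sqrt\lambda\,e^{-\lambda(T^2-4\pi^2)}$ we obtain
\[
\int F\,d\mu_\lambda=\sqrt{\lambda/\pi}\int_{-T}^T(\cP F)(\tau_0+t)\,e^{-\lambda t^2}dt
+O\bigl(\varepsilon_\lambda\max|F|\bigr).
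\]
For $F=y$ this tends to $y_0$ as $\lambda\to\infty$. For $F=X$ the integral on the right vanishes, and the remainder is $O(\varepsilon_\lambda N)$ by (\ref{eq:X}).

For all sufficiently large $\lambda$, the measure $\mu=\mu_\lambda/\int y\,d\mu_\lambda$ therefore gives $|\langle W\rangle-S|=O(\varepsilon_\lambda N)$. Since $1/\chi$ is bounded on the fixed interval, $\sup|w|=O(e^{4\pi^2\lambda})=O(\varepsilon_\lambda^{-2\delta})$. This proves (\ref{eq:charged}). The statement on the total error follows from (\ref{eq:mean}).
\end{proof}

The constant $C_\delta$ of this construction is enormous. Result 2 shows that the interference sets no limit of principle at any energy, but an experiment needs simpler weights.

\section{Pion polarisability in the COMPASS kinematics}

COMPASS works at 190\,GeV with $m_{\pi\gamma}<3.5\,m_\pi$ \cite{COMPASS}, so that $\Delta<0.58\,$MeV. Like ref.~\cite{FT}, we first let $\Delta\to0$ in the nuclear terms. The error of this step is bounded afterwards.

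In this limit $\hat\bb\,c(b)=\nabla b^{2a}/2a$, again with $a=i\nu/2\neq0$. The binomial series shows that the angular average of $r^{2a}$ is $\rho^{2a}\sum_n\binom an^2(b/\rho)^{2n}$. Hence
\begin{equation}\label{eq:series}
k(b,\rho)=\sum_{n\ge1}\kappa_n\,b^{2n-1}\rho^{2a-2n},\qquad
\kappa_n=\frac na\binom an^2,
\end{equation}
and the product formula for $\sinh$ gives
\[
0<|\kappa_n|=\frac{|a|}n\prod_{j<n}\Bigl(1+\frac{|a|^2}{j^2}\Bigr)
\le\frac{\sinh(\pi|\nu|/2)}{\pi n}.
\]

No weight (\ref{eq:w}) removes this interference exactly. Indeed, $\cB_\mu=0$ requires $\int\rho^{2a-2n}d\mu=0$ for all $n\ge1$, and the Weierstrass approximation theorem then forces $\mu=0$. Any finite number of terms can be removed, however, and the remainder falls very quickly.

\begin{result}
For $p\ge1$ define real numbers $c_j$, with sum one, by
\[
P_p(z)=\sum_{j=0}^{2p}c_jz^j
=\prod_{l=1}^p\frac{(z-2^{a-l})(z-2^{-a-l})}{|1-2^{a-l}|^2}.
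\]
Let $w(q')=\sum_jc_jJ_0(q'\rho_j)/\chi(\rho_j)$ with $\rho_j=2^{j/2}\,2R$. In the limit $\Delta\to0$,
\begin{equation}\label{eq:explicit}
\cB_\mu\le\frac{\sinh(\pi|\nu|/2)}\pi\sum_{n>p}\frac{|P_p(2^{a-n})|}{4^n\,n^{3/2}}
\le\frac{16\sinh(\pi|\nu|/2)}{\pi\,(p+1)^{3/2}}\;2^{-(p+1)(p+2)} .
\end{equation}
\end{result}

\begin{proof}
We have $\sum_jc_j\rho_j^{2a-2n}=(2R)^{2a-2n}P_p(2^{a-n})$, which vanishes for $1\le n\le p$. Insert (\ref{eq:series}) into (\ref{eq:bound}) and use the triangle inequality with $(\int_0^Rb^{4n-1}db)^{1/2}=R^{2n}/2\sqrt n$. This gives the first bound.

For $n>p$ the $l$-th factor of $|P_p(2^{a-n})|$ is at most
\[
\frac{(2^{-l}-2^{-n})(2^{-l}+2^{-n})}{(1-2^{-l})^2}\le\frac{4^{-l}}{(1-2^{-l})^2}.
\]
Since $\prod_{l\ge1}(1-2^{-l})=0.28878\ldots>12^{-1/2}$, it follows that $|P_p(2^{a-n})|\le12\cdot2^{-p(p+1)}$. Summing the geometric series gives the second bound.
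\end{proof}

For $p=1$ the weight has three terms. With $\psi=\frac\nu2\ln2$,
\[
(c_0,c_1,c_2)=\frac{(\frac14,\,-\cos\psi,\,1)}{\frac54-\cos\psi},\qquad
|P_1(2^{a-n})|=\frac{(\frac12-2^{-n})\,|\frac12-2^{-n}e^{2i\psi}|}{\frac54-\cos\psi}\le c_0 .
\]

We compare this with a cut $q<q_c$, to which we grant perfect resolution. Its largest interference between the inner and outer profiles is $\cB_{\rm cut}\sqrt{SN_{\rm in}}$. The coefficient is given by (\ref{eq:bound}) with the kernel
\[
k_{\rm cut}(b)=\int_0^{q_c}J_1(qb)\left[m(q)-\int_0^RJ_1(qb')\,c(b')\,b'db'\right]q\,dq .
\]
For $\Delta\to0$, $m$ equals $q^{-1-i\nu}$ times a constant phase, and the inner integral has modulus at most $qR^2/4$. Using $|J_1(x)-x/2|\le x^3/16$ and $|J_1(x)|\le x/2$, we find $|k_{\rm cut}|\ge\zeta q_c^2b$. For $\zeta>0$ this gives
\begin{equation}\label{eq:cut}
\cB_{\rm cut}\ge\zeta\,(q_cR)^2,\qquad
\zeta=\frac1{2\sqrt{4+\nu^2}}-\frac3{64}(q_cR)^2 .
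\end{equation}
Table~\ref{tab} evaluates the first bound in (\ref{eq:explicit}) and the bound (\ref{eq:cut}). For nickel, $R$ is chosen 1\,fm larger than the sharp radius used by COMPASS.

\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\hline
 & Ni & Pb\\
\hline
$|\nu|$ & 0.409 & 1.197\\
$R$ (fm) & 6 & 8\\
$c_0,\ c_1,\ c_2$ & $0.961,\,-3.807,\,3.846$ & $0.747,\,-2.734,\,2.987$\\
bounds on $|P_1|$ for $n=2,\,3,\,\ge4$ & 0.26, 0.56, 0.97 & 0.29, 0.48, 0.75\\
$\cB_\mu$, three terms & $<0.0018$ & $<0.009$\\
\hline
$q_c^2$ (GeV$^2$) & 0.0015 \cite{COMPASS} & 0.001 \cite{Walcher}\\
$\cB_{\rm cut}$ & $>0.24$ & $>0.22$\\
\hline
\end{tabular}
\caption{Largest possible interference, in units of $\sqrt{SN_{\rm in}}$, for the three-term weight and for the published cuts, in the limit $\Delta\to0$.}
\label{tab}
\end{table}

It remains to restore $\Delta$ for the three-term weight. By Gauss's theorem,
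\[
k(b,\rho)=\frac1b\int_0^bD(b',\rho)\,b'db',
\]
where $D$ is the angular average of $d(r)=(rc)'/r$. With $x=\Delta r$, a finite $\Delta$ changes $d$ by
\[
d_1=-\Delta^2r^{i\nu}\left[K_0(x)+i\nu v(x)\right],\qquad
v(x)=x^{-2}\int_0^xtK_0(t)\,dt .
\]
From $0<xK_1\le1$ we get $0\le v-K_0/2\le\frac14$, and $xv'=K_0-2v$. For $r\ge R$ this implies
\[
|d_1|\le\Delta^2u,\qquad
\left|\frac{\partial d_1}{\partial\ln r}\right|\le\Delta^2\Bigl(1+\frac{|\nu|}2+|\nu|u\Bigr),\qquad
u=\Bigl(1+\frac{|\nu|}2\Bigr)K_0(\Delta R)+\frac{|\nu|}4 .
\]
The derivative $\partial\ln r/\partial\ln\rho=\re\,(1+be^{i\varphi}/\rho)^{-1}$ is positive and has angular average one. The average of $d_1$ therefore obeys the same two bounds as a function of $\ln\rho$.

Now sum over $j$ by parts. The steps in $\ln\rho$ are $\frac12\ln2$, and $|c_0|+|c_0+c_1|=|c_1|$ for the weights in the table. It follows that $\cB_\mu$ increases by at most
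\[
\frac{(\Delta R)^2}2\left[u+\frac{\ln2}2\,|c_1|\Bigl(1+\frac{|\nu|}2+|\nu|u\Bigr)\right].
\]
In the COMPASS range this is largest at $\Delta=0.58\,$MeV. There, for nickel, $(\Delta R)^2=3.11\times10^{-4}$ and $u<5.11$, so the increase is below $0.0015$. For every inner profile and all accepted masses we have thus shown
\begin{equation}\label{eq:final}
\left|\langle W\rangle-S\Lambda_\mu\right|\le0.0033\,\sqrt{SN_{\rm in}} .
\end{equation}

The following estimates, which are not bounds, indicate what this means in practice. Without Coulomb corrections $y\approx\ln(2/\Delta\rho)-\gamma_E-\frac12$. At $\Delta=0.58\,$MeV this gives $\Lambda_\mu\approx1.6$, against $\ln(q_c/\Delta)-\frac12\approx3.7$ for the cut. Take $N_{\rm in}=10\,S$ as an example, nearly three times $N_{\rm out}$. The interference can then change the rate by 20\% under the cut, but only by 0.7\% under the weight. For comparison, changing $\alpha_\pi$ by $1\unit$ changes the rate by 5.9\% when the photon carries 90\% of the beam energy \cite{COMPASS}. This does not suggest that the COMPASS estimate is wrong. It shows that a cut needs knowledge of the strong amplitude which the weight does not need.

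The statistical price is considerable. For events with $q\approx0$ and a Gaussian resolution, Weber's integral gives $\langle w^2\rangle=\sum_{j,l}c_jc_lI_0(\sigma^2\rho_j\rho_l)$. If the COMPASS peak width of 12\,MeV is taken for $\sigma$, this is about 10. Together with the smaller signal, it raises the statistical error by a factor of roughly seven, and events at large $q$ add further noise. The 63\,000 published events would therefore not yield a more precise value. The gain comes with larger samples or better resolution.

\section{Conclusions}

A cut reduces the strong contribution to Primakoff scattering, but at finite resolution it leaves a remainder that has to be modelled. Bessel weights with radii beyond the nuclear diameter remove the purely strong term identically. They also remove the interference, exactly for neutral particles and to any accuracy for charged ones. The relative phase, adjusted in ref.~\cite{Walcher} and calculated from a model in ref.~\cite{FT}, is no longer needed.

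These statements rest on assumption (\ref{eq:range}), on a known resolution, and on an acceptance-corrected distribution over the full range of $q$. An additional profile beyond $R$ with squared norm $N_t$, such as the tail of the nuclear surface, changes $A$ by at most $2\sqrt{NN_t}+N_t$. Long-range effects, among them vacuum polarisation, atomic screening, the size of the projectile and electromagnetic backgrounds, must still be treated separately. No data have been analysed here, and no new value of the polarisability is claimed. The natural applications are the $\eta$ width at Jefferson Lab \cite{PrimEx} and the larger pion and kaon samples of COMPASS and AMBER \cite{Moinester}.

\end{document}
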